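# A Short Proof of the ℝ-Local Quillen Equivalences for Smooth Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunk showed that the $\mathbb R$-localisation of simplicial presheaves on cartesian spaces coincides with two other localisations, and that a commutative diagram of Quillen equivalences links it to simplicial sets, bisimplicial sets and topological spaces. We give a short proof of this theorem in full. Up to objectwise equivalence, the local objects are the values on Kan complexes of the right adjoint of the smooth singular complex functor. This determines the local weak equivalences directly, and the same argument applies to bisimplicial sets. What remains is an induction over skeleta and one explicit homotopy.

## 1 Introduction and overview

Many objects of differential geometry, such as bundles with connection, come in smooth families without being the points of any manifold. A convenient home for them is the category $\mathscr H$ of *smooth spaces*. These are the simplicial presheaves on the category $\mathrm{Cart}$ of manifolds diffeomorphic to some $\mathbb R^n$. We write $\mathscr H^{p/i}$ for $\mathscr H$ with either its projective or its injective model structure. These model structures record much more than a homotopy type, and there are two natural ways of discarding the excess.

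The first is to declare the real line contractible. Let $\mathscr Y$ be the Yoneda embedding and $I$ the set of projections $\mathscr Y_{c\times\mathbb R}\to\mathscr Y_c$. The *$\mathbb R$-local model category* is the left Bousfield localisation $\mathscr H^{p/i\,I}=L_I\mathscr H^{p/i}$. One may also begin by inverting the class $\ell$ of Čech nerves of good open coverings, which yields $\mathscr H^{p/i\,\ell I}=L_IL_\ell\mathscr H^{p/i}$.

The second is to probe a smooth space with the extended simplices $\Delta^n_e=\{t\in\mathbb R^{n+1}\mid\sum t_i=1\}$. They form a functor $\Delta_e\colon\mathbf\Delta\to\mathrm{Cart}$. With $\delta\colon\mathbf\Delta\to\mathbf\Delta\times\mathbf\Delta$ the diagonal, the *smooth singular complex* is
$$S_e\colon\ \mathscr H\xrightarrow{\ \Delta_e^*\ }\mathrm{ssSet}\xrightarrow{\ \delta^*\ }\mathrm{sSet},\qquad (S_eF)_n=F(\Delta_e^n)_n .$$
One then inverts $S_e^{-1}W$, where $W$ is the class of weak equivalences of simplicial sets.

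Bisimplicial sets admit the same two constructions. Let $\mathscr B$ be the localisation of their injective model structure at the maps $\Delta^n\boxtimes\Delta^0\to *$. Let $\mathrm{ssSet}_{diag}$ be the model structure with the monomorphisms as cofibrations and $(\delta^*)^{-1}W$ as weak equivalences (see also Remark 3.3).

**Theorem 1.1** (Bunk). *The following model categories are identical:*
$$\mathscr H^{p/i\,I}=L_{S_e^{-1}W}\mathscr H^{p/i}=\mathscr H^{p/i\,\ell I},\qquad\qquad \mathscr B=\mathrm{ssSet}_{diag}.$$

Let $\tilde{\mathsf c}$ and $\mathsf c_\Delta$ be the constant-diagram functors from $\mathrm{sSet}$ to $\mathscr H$ and to $\mathrm{ssSet}$. Their right adjoints $\mathrm{ev}_*$ and $\mathrm{ev}_{[0]}$ evaluate at the final object. Kan extension provides adjunctions $\delta_!\dashv\delta^*$, $\ \Delta_{e!}\dashv\Delta_e^*$ and $L_e\dashv S_e\dashv R_e$. Finally, with $\mathrm Dc$ the space underlying $c$, there is an adjunction $Re\dashv S$ between $\mathscr H$ and the category $\Delta\mathrm{Top}$ of $\Delta$-generated spaces:
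$$Re\,F=\int^{c}|F(c)|\times \mathrm Dc,\qquad S(T)(c)=\mathrm{Sing}(T^{\mathrm Dc}).$$

**Theorem 1.2** (Bunk). *Every arrow in the diagram*
$$\begin{array}{ccccccc}
\Delta\mathrm{Top}&\xleftarrow{\ Re\ }&\mathscr H^{pI}&\xrightarrow{\ 1\ }&\mathscr H^{iI}&\xleftarrow{\ L_e\ }&\mathrm{sSet}\\[2pt]
\big\Vert&&\big\uparrow{\scriptstyle\tilde{\mathsf c}}&&\big\uparrow{\scriptstyle\Delta_{e!}}&&\big\Vert\\[2pt]
\Delta\mathrm{Top}&\xleftarrow{\ |-|\ }&\mathrm{sSet}&\xrightarrow{\ \mathsf c_\Delta\ }&\mathscr B&\xleftarrow{\ \delta_!\ }&\mathrm{sSet}
\end{array}$$
*is a left Quillen equivalence, and so is $S_e\colon\mathscr H^{p/i\,I}\to\mathrm{sSet}$. The diagram commutes up to canonical isomorphism, as does the diagram of right adjoints.*

Together these statements make up the main theorem [Bun22, Thm. 1.2], which contains [Bun22, Thm. 1.1]. We have only listed its equalities separately from its arrows.

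In [Bun22], the first identity is obtained last, from a fibrant replacement by concordance sheaves and a computation of mapping spaces, although Bunk remarks that a formal derivation should be possible. The Čech identity rests on Lurie's Seifert–van Kampen theorem or on the hypercover theorem of Dugger and Isaksen. The facts about $\mathrm{ssSet}_{diag}$ and $\delta_!$ are imported from the literature, and $\Delta_{e!}$ is treated separately by pushout products.

We reverse the order and determine the weak equivalences first, from their definition. One argument does this for $\mathscr H$ and for bisimplicial sets. A second argument handles both $\delta_!$ and $\Delta_{e!}$. The Čech identity then reduces to a straight-line homotopy. No homotopy limits or colimits, Reedy structures or nerve theorems are needed, and no fibrant replacement has to be constructed. The outside input is listed in (F1)–(F4) below.

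Several of the ideas have earlier sources.

- That $\mathbb R$-local sheaves model spaces goes back to Morel and Voevodsky [MV99] and Dugger [Dug01a]. Dugger's observation that a local object is determined by its value on the point is central both in [Bun22] and here.
- The closest precedent for our Theorem 2.1 is the proof of [BBP, Prop. 1.3], which compares constant sheaves with sheaves of maps into a space. The formula for $R_e$ that we use appears in [Bun22, Sec. 4.1].
- Localisations with essentially constant local objects are studied in general by Dugger [Dug01b] and Cisinski [Cis], using homotopy colimits and homotopy Kan extensions.
- Lemma 3.1 combines an Eilenberg–Zilber type argument with the usual skeletal induction. Related results for $\Delta_e$ are in [Bun22, Sec. 3.3], in Pavlov [Pav] and in Clough [Clo]. The latter two obtain Čech invariance from Borsuk's nerve theorem and from shape theory in $\infty$-toposes, respectively.
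- The homotopy in Proposition 4.2 is Segal's partition of unity argument [Seg68, Prop. 4.1].

Our contribution is the reduction of the whole theorem to three short arguments.

**Outline.** Section 2 identifies the local weak equivalences. Section 3 treats $\delta_!$, $\Delta_{e!}$ and $L_e$. Section 4 treats $Re$ and Čech nerves, and concludes the proofs.

**Notation and conventions.** Bisimplicial sets are simplicial presheaves on $\mathbf\Delta$, with $X([n])_k=X_{n,k}$ and $(K\boxtimes K')_{n,k}=K_n\times K'_k$. We write $\underline{\mathscr K}(-,-)$ for the simplicial hom of a category $\mathscr K$, and $\mathrm{Map}$ for derived mapping spaces. We use elementary homotopy theory of simplicial sets and the following standard facts.

**(F1)** Let $C$ be a class of maps in a model category $\mathscr M$. A fibrant object $G$ is *$C$-local* if $\mathrm{Map}(f,G)$ is a weak equivalence for all $f\in C$. A map $f$ is a *$C$-equivalence* if $\mathrm{Map}(f,G)$ is a weak equivalence for all $C$-local $G$. The localisation $L_C\mathscr M$ has the cofibrations of $\mathscr M$ and the $C$-equivalences as weak equivalences, so it is determined by the local objects. For simplicial presheaves and a set $C$, it exists and its fibrant objects are the local ones [Bar10, Thm. 4.7]; moreover $L_{C'}L_C=L_{C\cup C'}$. If $C$ consists of maps between cofibrant objects, a left Quillen functor on $\mathscr M$ that sends $C$ to weak equivalences remains left Quillen on $L_C\mathscr M$ [Hir03, Prop. 3.3.18].

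**(F2)** If a map of bisimplicial sets is a weak equivalence on each $X_{n,\bullet}$, or on each $X_{\bullet,k}$, then its diagonal is a weak equivalence [GJ99, Sec. IV.1].

**(F3)** Among Quillen adjunctions, Quillen equivalences satisfy two-out-of-three. A left Quillen equivalence reflects weak equivalences between cofibrant objects [Hov99, Cors. 1.3.15, 1.3.16].

**(F4)** The category $\Delta\mathrm{Top}$ is cartesian closed, contains the CW complexes and is closed under colimits of spaces. The usual model structure restricts to it, and $|-|\dashv\mathrm{Sing}$ is a Quillen equivalence [Hov99, Thm. 3.6.7], [Har15].

## 2 Local model structures and singular complexes

In this section we find the weak equivalences of $\mathscr H^{p/i\,I}$ and of $\mathscr B$. To treat both at once, we work over any category with a final object.

### 2.1 Local objects and local weak equivalences

Let $\mathscr A$ be a small category with final object $*$, and let $\mathscr K$ be its category of simplicial presheaves, with the projective or the injective model structure. Let $\mathscr K_{loc}$ be the localisation at the maps $\mathscr Y_a\to *$. We again write $\tilde{\mathsf c}\dashv\mathrm{ev}_*$ for the constant-presheaf adjunction. By the Yoneda Lemma, a fibrant $G$ is local precisely if the counit
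$$\tilde{\mathsf c}\,G(*)\longrightarrow G\tag{2.a}$$
is an objectwise weak equivalence.

For a functor $u\colon\mathbf\Delta\to\mathscr A$, put $S_u=\delta^*u^*\colon\mathscr K\to\mathrm{sSet}$. This functor satisfies $S_u\tilde{\mathsf c}=1$. It preserves products and monomorphisms, and by (F2) it preserves objectwise weak equivalences. Hence it is left Quillen, with a right adjoint $R_u$. Since $S_u(F\times\tilde{\mathsf c}\Delta^n)=S_uF\times\Delta^n$, we have
$$\underline{\mathscr K}(F,R_uK)\cong\underline{\mathrm{sSet}}(S_uF,K).\tag{2.b}$$

**Theorem 2.1.** *Suppose that $S_u\mathscr Y_a$ is weakly contractible for all $a\in\mathscr A$.*

1. *The weak equivalences of $\mathscr K_{loc}$ are the maps in $S_u^{-1}W$.*
2. *Both $\tilde{\mathsf c}\colon\mathrm{sSet}\to\mathscr K_{loc}$ and $S_u\colon\mathscr K_{loc}\to\mathrm{sSet}$ are left Quillen equivalences.*

*Proof.* Ad (1): Let $K$ be a Kan complex, so that $R_uK$ is fibrant. By (2.b), the map $(R_uK)(*)\to(R_uK)(a)$ is $K\to\underline{\mathrm{sSet}}(S_u\mathscr Y_a,K)$. This is a weak equivalence by hypothesis, so $R_uK$ is local.

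Conversely, let $G$ be local. Then $K=G(*)$ is a Kan complex, and (2.a) gives objectwise weak equivalences
$$G\longleftarrow\tilde{\mathsf c}K\longrightarrow R_uK .$$
So a map $f$ is a local equivalence precisely if $\mathrm{Map}(f,R_uK)$ is a weak equivalence for every Kan complex $K$. As $S_u$ preserves objectwise weak equivalences, applying (2.b) to cofibrant replacements identifies this map with $\mathrm{Map}(S_uf,K)$. The condition therefore says that $S_uf\in W$.

Ad (2): The functor $\tilde{\mathsf c}$ is left Quillen because it is the tensor with the cofibrant object $\mathscr Y_*$. The functor $S_u$ is left Quillen on $\mathscr K_{loc}$ by (1).

Let $G$ be local. A map $\tilde{\mathsf c}K\to G$ with adjoint $g\colon K\to G(*)$ is the composite of $\tilde{\mathsf c}g$ with the weak equivalence (2.a). By (1), it is a local equivalence precisely if $S_u\tilde{\mathsf c}g=g$ lies in $W$. Thus $\tilde{\mathsf c}$ is a Quillen equivalence. Since $S_u\tilde{\mathsf c}=1$, so is $S_u$, by (F3). ∎

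### 2.2 Bisimplicial sets and smooth spaces

**Corollary 2.2.** *We have $\mathscr B=\mathrm{ssSet}_{diag}$, and $\mathsf c_\Delta\colon\mathrm{sSet}\to\mathscr B$ is a left Quillen equivalence.*

*Proof.* Apply Theorem 2.1 to $\mathscr A=\mathbf\Delta$ and $u=1$, with the injective model structure. Here $S_u=\delta^*$ sends $\mathscr Y_{[n]}=\Delta^n\boxtimes\Delta^0$ to $\Delta^n$. ∎

**Lemma 2.3.** *The simplicial set $S_e\mathscr Y_c$ is contractible for all $c\in\mathrm{Cart}$.*

*Proof.* We may take $c=\mathbb R^d$. An $n$-simplex of $S_e\mathscr Y_c\times\Delta^1$ is a pair of maps $p\colon\Delta_e^n\to\mathbb R^d$ and $\alpha\colon[n]\to[1]$. Send it to the map $t\mapsto\big(\sum_{\alpha(i)=1}t_i\big)\,p(t)$. The scalar factor is the last coordinate of $\Delta_e(\alpha)(t)$, so this assignment is natural in $[n]$. It is a simplicial homotopy from the constant map at $0$ to the identity. ∎

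**Corollary 2.4.** *The weak equivalences of $\mathscr H^{p/i\,I}$ are the maps in $S_e^{-1}W$, and $\mathscr H^{p/i\,I}=L_{S_e^{-1}W}\mathscr H^{p/i}$. The functors*
$$\tilde{\mathsf c}\colon\mathrm{sSet}\to\mathscr H^{p/i\,I},\qquad S_e\colon\mathscr H^{p/i\,I}\to\mathrm{sSet},\qquad 1\colon\mathscr H^{pI}\to\mathscr H^{iI}$$
*are left Quillen equivalences.*

*Proof.* If $G$ is $I$-local, then $G(*)\to G(\mathbb R)\to G(\mathbb R^2)\to\cdots$ are weak equivalences, so (2.a) is an objectwise weak equivalence. The converse follows by two-out-of-three. Hence $\mathscr H^{p/i\,I}=\mathscr K_{loc}$ for $\mathscr A=\mathrm{Cart}$. By Lemma 2.3, Theorem 2.1 applies to $u=\Delta_e$. This gives the weak equivalences and the claims about $\tilde{\mathsf c}$ and $S_e$.

By definition, an $I$-local object is local for all $I$-equivalences, and these include $I$. So $I$ and $S_e^{-1}W$ have the same local objects, and they define the same localisation. Lastly, $\mathscr H^{pI}$ and $\mathscr H^{iI}$ have the same weak equivalences, and projective cofibrations are monomorphisms. ∎

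## 3 The singular complex as a right adjoint

We now turn to $L_e\cong\Delta_{e!}\delta_!$. Both factors are governed by one statement about presheaves of sets.

**Lemma 3.1.** *Let $v\colon\mathbf\Delta\to\mathscr A$ be either $\delta$ or $\Delta_e$. Let $v_!\dashv v^*$ be the induced adjunction between simplicial sets and presheaves of sets on $\mathscr A$.*

1. *The functor $v_!$ preserves monomorphisms.*
2. *The unit $K\to v^*v_!K$ is a weak equivalence for every $K$.*

*Proof.* Ad (1): Each morphism $x\colon a\to v[n]$ has a nonempty *support* in $[n]$. For $v=\delta$, it is the union of the images of the two components of $x$. For $v=\Delta_e$, it is the set of $i$ for which the $i$-th coordinate of $x$ is not identically zero. In either case, $x$ factors through the face $v(\sigma)$ given by $\sigma\subset[n]$ precisely if $\sigma$ contains the support. The factorisation is unique, because face maps have retractions.

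The boundary $\partial\Delta^n$ is the colimit of its faces, so
$$(v_!\partial\Delta^n)(a)=\operatorname*{colim}_{\emptyset\neq\sigma\subsetneq[n]}\mathscr A(a,v(\sigma)).$$
In this colimit, every copy of a given $x\in\mathscr A(a,v[n])$ is identified with the copy indexed by the support of $x$. Hence $v_!\partial\Delta^n\to v_!\Delta^n$ is a monomorphism. All monomorphisms of simplicial sets arise from boundary inclusions by coproducts, pushouts and sequential composition. These operations commute with $v_!$ and preserve monomorphisms of presheaves.

Ad (2): The functor $v^*v_!$ preserves colimits and, by (1), monomorphisms. It sends $\Delta^n$ to $\Delta^n\times\Delta^n$ or to $S_e\mathscr Y_{\Delta^n_e}$. Both are contractible, the latter by Lemma 2.3, so the claim holds for simplices.

An $n$-dimensional $K$ is the pushout of $\mathrm{sk}_{n-1}K\leftarrow\coprod\partial\Delta^n\hookrightarrow\coprod\Delta^n$. The gluing lemma and induction on $n$ therefore give the claim for all finite-dimensional $K$. Weak equivalences are closed under filtered colimits, so the general case follows. ∎

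**Theorem 3.2.** *The functors $\delta_!\colon\mathrm{sSet}\to\mathscr B$ and $\Delta_{e!}\colon\mathscr B\to\mathscr H^{iI}$ are left Quillen equivalences. Hence so is their composite $L_e$.*

*Proof.* Write $L\dashv R$ for either adjunction. We check three properties:

- (i) $L$ preserves cofibrations;
- (ii) the unit $\eta_X\colon X\to RLX$ is a weak equivalence for all $X$;
- (iii) $R$ preserves and reflects weak equivalences.

Property (iii) follows from Corollaries 2.2 and 2.4, since $S_e=\delta^*\Delta_e^*$. For $\delta_!$, properties (i) and (ii) are Lemma 3.1. The adjunction $\Delta_{e!}\dashv\Delta_e^*$ is that of Lemma 3.1, applied to $X_{\bullet,k}$ for each $k$ separately. This gives (i), and shows that $\eta_X$ is a weak equivalence on each $X_{\bullet,k}$. Then (F2) and Corollary 2.2 give (ii).

If $f$ is a weak equivalence, then so is $RLf$ by (ii), and hence $Lf$ by (iii). Together with (i), this shows that $L$ is left Quillen. By (ii) and (iii) again, a map $g\colon LX\to Y$ is a weak equivalence precisely if its adjoint $Rg\circ\eta_X$ is one. ∎

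**Remark 3.3.** The structure $\mathrm{ssSet}_{diag}$ is the diagonal model structure of Jardine [Jar13]. In [Bun22] it is also given Moerdijk's name. Moerdijk's structure, in which $\delta^*$ creates fibrations and weak equivalences, has fewer cofibrations, so the identity in Theorem 1.1 must be read with Jardine's.

To see the difference, let $J$ be the nerve of the contractible groupoid on two objects. Then $\Delta^0\boxtimes J\to *$ is a trivial fibration in Moerdijk's sense, but it fails to lift against the monomorphism $\partial\Delta^1\boxtimes\Delta^0\to\Delta^1\boxtimes\Delta^0$. The two structures are nevertheless Quillen equivalent through the identity. They share their weak equivalences, and $\delta^*$ preserves the fibrations of $\mathscr B$ by Theorem 3.2. ◁

## 4 Topological realisation and open coverings

It remains to treat $Re$ and the Čech nerves. We take them in this order, because $Re$ turns the Čech identity into a statement about spaces.

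### 4.1 The realisation functor

**Proposition 4.1.** *The functor $Re\colon\mathscr H^{pI}\to\Delta\mathrm{Top}$ is a left Quillen equivalence, and $Re\circ\tilde{\mathsf c}\cong|-|$.*

*Proof.* The coend form of the Yoneda Lemma gives
$$Re(\mathscr Y_c\times\tilde{\mathsf c}K)\cong\mathrm Dc\times|K|.\tag{4.a}$$
The generating (trivial) cofibrations of $\mathscr H^p$ are the products of some $\mathscr Y_c$ with a boundary (horn) inclusion. Since $\mathrm Dc\cong\mathbb R^n$ is a CW complex, $Re$ sends them to (trivial) cofibrations. It sends the maps in $I$ to maps between contractible spaces. So $Re$ is left Quillen on $\mathscr H^{pI}$ by (F1).

Taking $c=*$ in (4.a) gives $Re\circ\tilde{\mathsf c}\cong|-|$. The claim now follows from Corollary 2.4, (F3) and (F4). ∎

### 4.2 Čech nerves

Let $\mathscr U=\{U_i\}_{i\in\Lambda}$ be a good open covering of $c\in\mathrm{Cart}$. This means that for each tuple $\sigma=(i_0,\dots,i_n)$, the intersection $U_\sigma=U_{i_0}\cap\dots\cap U_{i_n}$ is empty or cartesian. In degree $n$, the Čech nerve $\check C\mathscr U$ is the coproduct of the $\mathscr Y_{U_\sigma}$ over all such tuples with $U_\sigma\neq\emptyset$.

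**Proposition 4.2.** *The map $\check C\mathscr U\to\mathscr Y_c$ is a weak equivalence in $\mathscr H^{p/i\,I}$.*

*Proof.* By Corollary 2.4 we may work projectively. A simplex of $\check C\mathscr U$ is degenerate precisely if its tuple has two equal adjacent entries. Hence the $n$-skeleton arises from the $(n-1)$-skeleton by attaching one cell $\mathscr Y_{U_\sigma}\times\tilde{\mathsf c}\Delta^n$ along $\mathscr Y_{U_\sigma}\times\tilde{\mathsf c}\,\partial\Delta^n$ for each remaining tuple. So $\check C\mathscr U$ is cofibrant. By Proposition 4.1 and (F3), it suffices to show that
$$\pi\colon T=Re(\check C\mathscr U)\longrightarrow\mathrm Dc$$
is a homotopy equivalence.

We have $\check C\mathscr U=\int^{n}\check C\mathscr U_n\times\tilde{\mathsf c}\Delta^n$. By (4.a), the space $T$ is therefore a quotient of $\coprod_\sigma U_\sigma\times|\Delta^n|$. We write its points as $[x;\,t_0i_0,\dots,t_ni_n]$, with $x\in U_\sigma$ and $t\in|\Delta^n|$. The relations allow us to delete an entry of weight zero, and to merge adjacent entries with the same index by adding their weights. The map $\pi$ returns $x$.

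Choose a total order on $\Lambda$ and a partition of unity $(\rho_j)_{j\in\Lambda}$ with locally finite supports $\operatorname{supp}\rho_j\subset U_j$. Given $x$, let $j_0<\dots<j_m$ be the indices whose support contains $x$. For $s\in[0,1]$, set
$$r(x)=\big[x;\ \rho_{j_0}(x)j_0,\dots,\rho_{j_m}(x)j_m\big],$$
$$h_s[x;\,t_0i_0,\dots,t_ni_n]=\big[x;\ (1-s)t_0i_0,\dots,(1-s)t_ni_n,\ s\rho_{j_0}(x)j_0,\dots,s\rho_{j_m}(x)j_m\big].$$
The second formula respects both relations.

Each $x$ has a neighbourhood inside $U_{j_0}\cap\dots\cap U_{j_m}$ that meets no other support. Since entries of weight zero may be deleted, both formulas hold on this neighbourhood with the fixed list $j_0,\dots,j_m$. So $r$ is continuous, and $h$ is continuous on each $U_\sigma\times|\Delta^n|\times[0,1]$. The product of a quotient map with $[0,1]$ is again a quotient map, so $h$ is continuous on $T\times[0,1]$. Finally, $\pi r=1$, $h_0=1$ and $h_1=r\pi$. ∎

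### 4.3 Conclusion of the proofs

*Proof of Theorem 1.1.* The first and last identities are in Corollaries 2.4 and 2.2. By Proposition 4.2, every $I$-local object is $\ell$-local. Hence $I$ and $\ell\cup I$ have the same local objects, and $\mathscr H^{p/i\,\ell I}=\mathscr H^{p/i\,I}$ by (F1). ∎

*Proof of Theorem 1.2.* The Quillen equivalences are provided by Corollaries 2.2 and 2.4, Theorem 3.2, Proposition 4.1 and (F4). The three squares of right adjoints commute because
$$\mathrm{ev}_*\circ S\cong\mathrm{Sing},\qquad \mathrm{ev}_{[0]}\circ\Delta_e^*\cong\mathrm{ev}_*,\qquad\delta^*\circ\Delta_e^*=S_e.$$
The squares of left adjoints then commute by uniqueness of adjoints. ∎
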